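\documentclass[11pt,twoside]{amsart}

\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\wP}{\widetilde P}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\chr}{\operatorname{char}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{saynum}[thm]{}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title[Stable quasiabelian pairs]%
{The Cartier operator and singularities of stable quasiabelian pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

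\setcounter{section}{-1}

\section{Introduction}

\begin{saynum}
  This paper gives an elementary proof of Alexeev's theorem
  \cite[3.10]{Ale96}: \emph{a principally polarized stable quasiabelian
  pair $(P_0,\Theta_0)$ has semi log canonical singularities.} These
  pairs are the limits of abelian varieties with theta divisors
  constructed in \cite{AN99}. The theorem was stated over $\bC$. We
  obtain it over every algebraically closed field
  (Theorem~\ref{thm:main}).

  The point is to show that a certain explicit top degree form $\Omega$
  has at most simple poles on all birational models. We may do this
  modulo a prime $p$. There the Cartier operator $C$ lowers the order of
  every multiple pole, so it is enough to find, locally, a regular
  function $u$ with $C(u\Omega)=\Omega$. In the toric directions this
  identity holds because the only lattice points of a Delaunay cell are
  its vertices. In the abelian directions $u$ is obtained from a product
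  of translated theta functions.
\end{saynum}

\begin{saynum}
  For an abelian variety the theorem is due to Koll\'ar
  \cite[17.13]{Kol95}. Alexeev adapts Koll\'ar's argument to the total
  space of a smoothing. He uses Koll\'ar's theorem for the general
  fiber, relative Nadel vanishing, the computation of
  $H^i(P_0,\cO(\Theta_0))$, semicontinuity along the action of a
  semiabelian group scheme, and adjunction. Tenini's later proof for
  smoothable stable semiabelic pairs \cite{Ten14} has the same plan,
  with a log resolution and a vanishing theorem of Fujino.

  None of these ingredients is needed below, and Koll\'ar's theorem is
  proved along the way. Apart from the definition of the pairs, we use
  the coordinate formula for $C$, two classical facts about abelian
  varieties (\ref{say:facts}), the basic properties of toric varieties,
  and reduction modulo~$p$.
\end{saynum}

\begin{saynum}
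  Several of the ideas have been used before. Lemma~\ref{lem:order} is
  the mechanism behind the implication ``$F$-pure $\Rightarrow$ log
  canonical'' of Hara and Watanabe \cite[3.3]{HW02}, which builds on
  \cite{MR85}. The statement of Lemma~\ref{lem:abelian}, the $F$-purity
  of a theta divisor, is due to Hacon \cite[1.1, 1.2]{Hac11}, who uses
  test ideals and the Fourier--Mukai transform. We replace these by a
  direct calculation. Like him, we take from Koll\'ar the idea of
  combining $h^0=1$ with a general translation. The action of $C$ on
  forms with a given Newton polytope is studied by Beukers and Vlasenko
  \cite{BV21}, and our toric calculation amounts to a Hasse--Witt matrix
  of size one in their sense. For polynomials supported on the unit
  cube, finer results can be found in \cite{BMW24,CDNS25}.
\end{saynum}


\section{Singularities and poles of forms}

All varieties are defined over an algebraically closed field $k$. By a
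\emph{form} we mean a rational differential form of top degree.

\begin{defn}
  Let $Z$ be a normal variety and $B$ an effective Weil divisor such
  that $K_Z+B$ is $\bQ$-Cartier. For a birational morphism
  $\pi:Y\to Z$ from a normal variety write
  $\pi^*(K_Z+B)=K_Y+B_Y$. The pair $(Z,B)$ is \emph{log canonical} if
  the coefficients of $B_Y$ are $\le1$ for every such $\pi$. In
  particular, $B$ is then reduced.
\end{defn}

\begin{saynum}\label{say:poles}
  For a prime divisor $E\subset Y$ and a form $\Omega$ put
  \[
    \ell_E(\Omega)=\ord_E(\Omega)+1 .
  \]
  If $B=-\dv\Omega$ then $B_Y=-\dv\pi^*\Omega$. In this case $(Z,B)$ is
  log canonical if and only if $\ell_E(\Omega)\ge0$ for all $Y$ and $E$.
\end{saynum}

\begin{defn}[{\cite[1.7]{Ale96}}]\label{defn:slc}
  Let $Z$ be a reduced, possibly reducible, variety with normalization
  $\nu:Z^\nu\to Z$, and let $B$ be a reduced divisor. The pair $(Z,B)$
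  is \emph{semi log canonical} if
  \begin{enumerate}
  \item $Z$ is $S_2$ and Gorenstein in codimension $1$, and $K_Z+B$ is
    $\bQ$-Cartier;
  \item the conductor defines a reduced divisor $D\subset Z^\nu$;
  \item $(Z^\nu,D+\nu^{-1}B)$ is log canonical;
  \item no component of $B$ lies in the singular locus of $Z$.
  \end{enumerate}
  These conditions can be checked on an \'etale cover.
\end{defn}

\begin{saynum}\label{say:cartier}
  Let $\chr k=p>0$ and let $K$ be the function field of an irreducible
  variety of dimension $d$. Choose $t_1,\dots,t_d\in K^*$ such that
  \[
    \frac{dt}{t}:=\frac{dt_1}{t_1}\wedge\dots\wedge\frac{dt_d}{t_d}\ne0 .
  \]
  The monomials $t^i=t_1^{i_1}\cdots t_d^{i_d}$ with $0\le i_j<p$ are a
  basis of $K$ over $K^p$. The \emph{Cartier operator} on forms is
  \[
    C\Big(\sum_i h_i^p\,t^i\,\frac{dt}{t}\Big)=h_0\,\frac{dt}{t}.
  \]
  It is independent of the choice of the $t_j$, see \cite{Car57} or
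  \cite[\S1.3]{BK05}. By the formula, $C$ is additive and nonzero, and
  $C(h^p\Omega)=h\,C(\Omega)$ for $h\in K$.
\end{saynum}

\begin{lem}\label{lem:order}
  For every prime divisor $E$ on a normal variety $Y$ in characteristic
  $p$ and every form $\Omega$ one has
  $\ell_E(C\Omega)\ge\ell_E(\Omega)/p$. In particular, if $G$ is a Weil
  divisor on $Y$, $\dv\Omega\ge pG$ and $C\Omega\ne0$, then
  $\dv C\Omega\ge G$.
\end{lem}
\begin{proof}
  Take local coordinates $t_1,\dots,t_d$ at a general point of $E$, with
  $E=\{t_1=0\}$. Write $\Omega=h\,dt/t$ and $h=\sum h_i^pt^i$, so that
  $\ell_E(\Omega)=\ord_Eh$ and $\ell_E(C\Omega)=\ord_Eh_0$. The order of
  a nonzero term $h_i^pt^i$ is congruent to $i_1$ modulo $p$, so the
  terms of lowest order have the same $i_1$. They cannot cancel to
  leading order, because the monomials in $t_2,\dots,t_d$ with exponents
  $<p$ are linearly independent over $k(E)^p$. Hence
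  $\ord_Eh\le p\ord_Eh_0$.

  For the last statement, $\ord_E\Omega\ge pj$ gives
  $\ell_E(C\Omega)>j$, that is, $\ord_EC\Omega\ge j$.
\end{proof}


\section{Theta divisors and lattice polytopes}

\begin{saynum}\label{say:facts}
  Let $A$ be an abelian variety, possibly a point, with a nonzero
  invariant form $\omega$. Let $H$ be a principal theta divisor on $A$,
  that is, an effective ample divisor with $h^0(\cO(H))=1$. We write
  $H_a$ for its translate by $a\in A$. We need two facts.
  \begin{enumerate}
  \item The theorem of the square: $a\mapsto[H_a-H]$ is a homomorphism
    from $A$ to its Picard group \cite[\S6]{Mum70}.
  \item If $N>0$ is invertible in $k$, then the only nonempty linear
    subsystem of $|NH|$ invariant under translation by the $N$-torsion
    subgroup $A[N]$ is $|NH|$ itself. This is the irreducibility of
    $H^0(\cO(NH))$ under the theta group \cite[\S1, Theorem 2]{Mum66}.
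  \end{enumerate}
\end{saynum}

\begin{lem}\label{lem:abelian}
  Let $\chr k=p>0$, and let $\theta$ be a local equation of $H$ at a
  closed point $z\in A$. Then $C(u\,\theta^{p-1}\omega)=\omega$ for some
  $u\in\cO_{A,z}$.
\end{lem}
\begin{proof}
  Take a form not killed by $C$. Since $A\setminus H$ is affine,
  multiplying by the $p$-th power of a denominator makes it regular on
  $A\setminus H$. So $C$ is nonzero on $H^0(\omega_A(NH))$ for some
  $N=np+1$, $n\ge1$.

  By the theorem of the square, for each $a\in A$ there is a form
  $\xi_a$ with
  \[
    \dv\xi_a=H_{-npa}+np\,H_a-NH .
  \]
  If $b\in A[N]$ then $b=-npb$, so translating $H_{-npa}+npH_a$ by $b$
  amounts to replacing $a$ by $a+b$. By \ref{say:facts}(ii), the $\xi_a$
  with $a$ in any one coset of $A[N]$ therefore span
  $H^0(\omega_A(NH))$, and one of them is not killed by $C$. Taking a
  general coset, we find $a$ such that
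  \[
    C\xi_a\ne0 \qquad\text{and}\qquad z\notin H_a\cup H_{-na}.
  \]

  Since $\dv\xi_a\ge p\,(nH_a-(n+1)H)$, Lemma~\ref{lem:order} gives
  \[
    \dv C\xi_a=G+nH_a-(n+1)H \qquad\text{with } G\ge0 .
  \]
  Now $G\sim(n+1)H-nH_a\sim H_{-na}$, and $h^0=1$ forces $G=H_{-na}$.
  Thus
  \[
    \xi_a=\frac{u_1\,\omega}{\theta^{np+1}},\qquad
    C\xi_a=\frac{u_2\,\omega}{\theta^{n+1}},
  \]
  where $u_1$ is regular at $z$ and $u_2$ is a unit at $z$. Multiplying
  $\xi_a$ by $(\theta^{n+1}/u_2)^p$, we see that $u=u_1/u_2^p$ works.
\end{proof}

We now add the toric directions.

\begin{saynum}\label{say:toric}
  Let $X=\bZ^r$, and let $T$ be the torus with coordinates
  $w_1,\dots,w_r$ and characters $w^m$, $m\in X$. For an $r$-dimensional
  lattice polytope $\sigma\subset X_\bR$ with a vertex at $0$ put
  \[
    \Cone\sigma=\bR_{\ge0}\,\sigma,\qquad
    U_\sigma=\Spec k[X\cap\Cone\sigma],\qquad
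    D_\sigma=U_\sigma\setminus T .
  \]
  The ideal of the reduced divisor $D_\sigma$ is spanned by the $w^m$
  with $m$ in the interior of $\Cone\sigma$, and $\dv(dw/w)=-D_\sigma$.
  We call $\sigma$ \emph{empty} if all its lattice points are vertices.
\end{saynum}

\begin{thm}\label{thm:empty}
  Let $k$ have any characteristic, let $\sigma$ be empty, and let
  $V\subset A$ be a nonempty affine open set. Suppose that
  \[
    f=\sum_{m\in\sigma\cap X}\theta_m w^m,\qquad \theta_m\in\cO(V),
  \]
  where $\theta_0$ is an equation of $H|_V$. Then the pair
  $(V\times U_\sigma,\ V\times D_\sigma+\dv f)$ is log canonical.
\end{thm}
\begin{proof}
  The boundary of this pair is $-\dv\Omega$ for
  \[
    \Omega=\frac1f\;\omega\wedge\frac{dw}{w}.
  \]
  Let $\pi:Y\to V\times U_\sigma$ and $E\subset Y$ be as in
  \ref{say:poles}. We have to show that $\ell_E(\Omega)\ge0$.

  Assume first that $\chr k=p>0$. By the formula in \ref{say:cartier},
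  for a form $\beta$ on $A$ the operator $C$ kills
  $w^m\beta\wedge dw/w$ if $m\notin pX$, and it sends $\beta\wedge dw/w$
  to $C(\beta)\wedge dw/w$.

  The exponents of $f^{p-1}$ lie in $(p-1)\sigma$, and \emph{the only
  point of $pX$ in $(p-1)\sigma$ is $0$}. Indeed, if $pm=(p-1)y$ with
  $m\in X$ and $0\ne y\in\sigma$, then $m$ lies strictly between $0$ and
  $y$, so it is a lattice point of $\sigma$ which is not a vertex.
  Moreover, since $0$ is a vertex, the coefficient of $w^0$ in $f^{p-1}$
  is $\theta_0^{p-1}$.

  Pick a closed point $z\in V$ in the image of $E$, and let $u$ be given
  by Lemma~\ref{lem:abelian} for $\theta=\theta_0$. Then $\ord_Eu\ge0$
  and
  \[
    C(u\Omega)
    =\frac1f\,C\Big(uf^{p-1}\,\omega\wedge\frac{dw}{w}\Big)
    =\frac1f\,C\big(u\,\theta_0^{p-1}\omega\big)\wedge\frac{dw}{w}
    =\Omega .
  \]
  Lemma~\ref{lem:order} gives
  $\ell_E(\Omega)\ge\ell_E(u\Omega)/p\ge\ell_E(\Omega)/p$, hence
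  $\ell_E(\Omega)\ge0$.

  Now let $\chr k=0$, and suppose that $\Omega$ has a pole of order
  $e\ge2$ along $E$. Shrink $Y$ so that it is smooth and affine, $E$ is
  smooth and has an equation $t$, and $t^e\pi^*\Omega$ generates
  $\omega_Y$. The data $A,H,\omega,V,\theta_m,Y,t,\pi$ are defined over
  a finitely generated subring $\Lambda\subset k$. After enlarging
  $\Lambda$ and inverting a nonzero element, we may assume the following
  on every geometric fiber over $\Spec\Lambda$
  \cite[\S\S8, 9, 17]{EGA}: the hypotheses of the theorem hold, $Y$ and
  $E=\{t=0\}$ are smooth and irreducible, $\pi$ is birational, and
  $t^e\pi^*\Omega$ generates $\omega_Y$. A closed point of
  $\Spec\Lambda$ has a finite residue field. The geometric fiber over it
  has a pole of order $e$ in positive characteristic, which we have just
  excluded.
\end{proof}

\begin{rem}
  For $r=0$ and $k=\bC$ this is Koll\'ar's theorem. The coefficients
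  $\theta_m$ with $m\ne0$ are arbitrary, and the vertices of $\sigma$
  need not generate $X$. Emptiness cannot be dropped, as $f=(1+w)^2$
  shows.
\end{rem}


\section{Stable quasiabelian pairs}

It remains to see that the pairs of Theorem~\ref{thm:empty} are the
charts of the normalization of $(P_0,\Theta_0)$. We recall the
construction from \cite[\S\S1, 3]{AN99}.

\begin{saynum}\label{say:delaunay}
  Let $\cR$ be a complete discrete valuation ring with parameter $s$ and
  residue field $k$; a small complex disk may be used instead. After a
  finite base change, a degeneration of principally polarized abelian
  varieties over $\cR$ determines a principally polarized abelian
  scheme, with central fiber $(A,H)$, and a function
  $q:X=\bZ^r\to\bZ$. This function is the sum of a positive definite
  quadratic form and a linear form.

  The faces of the convex hull of the points $(m,q(m))$ project to the
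  \emph{Delaunay cells} in $X_\bR$. From now on $\sigma$ runs over the
  $r$-dimensional cells containing $0$. For each of them there is a
  linear function $\lambda_\sigma$ such that $q\ge\lambda_\sigma$ on
  $X$, with equality exactly on $\sigma\cap X$. The lattice points of
  $\sigma$ thus lie on an ellipsoid, so \emph{$\sigma$ is empty}. The
  cones $\Cone\sigma$ are the maximal cones of a complete fan, and they
  are the domains of linearity of $\varphi=\max_\sigma\lambda_\sigma$.
  The base change is chosen so that $\varphi$ is integral on $X$.
\end{saynum}

\begin{saynum}\label{say:charts}
  From the degeneration one builds a scheme $\wP$ with an action of $X$,
  and a theta series on it. The scheme $\wP$ is covered by the
  $X$-translates of the following charts. Each is the product of a small
  affine open set of the abelian scheme with
  $\Spec\bigoplus_{m\in X}\cR\,\zeta_m$, where
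  $\zeta_m=s^{\varphi(m)}w^m$. On such a chart the series is
  \[
    \sum_{m\in X}s^{q(m)}\theta_mw^m
    =\sum_{m\in X}s^{q(m)-\varphi(m)}\theta_m\zeta_m .
  \]
  Here the $\theta_m$ are regular functions on the first factor, and
  $\theta_0$ is an equation of its theta divisor. The \emph{principally
  polarized stable quasiabelian pair} $(P_0,\Theta_0)$ is the \'etale
  quotient by $X$ of the central fiber of $\wP$, together with the
  divisor of this series.

  Setting $s=0$, we see that $P_0$ has an \'etale cover by schemes
  $V\times W$, where $V\subset A$ is affine open and
  \[
    W=\Spec\bigoplus_{m\in X}k\,\zeta_m,\qquad
    \zeta_m\zeta_{m'}=
    \begin{cases}
      \zeta_{m+m'}&\text{if $m,m'$ lie in one $\Cone\sigma$},\\
      0&\text{otherwise}.
    \end{cases}
  \]
  The pullback of $\Theta_0$ is defined by $F=\sum\theta_m\zeta_m$, the
  sum being taken over the lattice points of $\bigcup\sigma$, and
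  $\theta_0$ is an equation of $H|_V$.
\end{saynum}

\begin{thm}\label{thm:main}
  Over any algebraically closed field, every principally polarized
  stable quasiabelian pair $(P_0,\Theta_0)$ is semi log canonical.
\end{thm}
\begin{proof}
  We check the conditions of \ref{defn:slc} for $(V\times W,\dv F)$.

  Send $\zeta_m$ to $w^m\in\cO(U_\sigma)$ if $m\in\Cone\sigma$, and to
  $0$ otherwise. This embeds $\cO(W)$ in $\prod_\sigma\cO(U_\sigma)$,
  with surjective projections to the factors. So $W$ is reduced and its
  normalization is $\coprod U_\sigma$. A function on $U_\sigma$,
  extended by zero to the other components, belongs to $\cO(W)$ exactly
  when its exponents lie in no other maximal cone, that is, in the
  interior of $\Cone\sigma$. Hence the conductor of $V\times W$ defines
  the reduced divisor $\coprod V\times D_\sigma$. This is (ii).

  The restriction $f_\sigma$ of $F$ to $V\times U_\sigma$ equals
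  $\sum_{m\in\sigma\cap X}\theta_mw^m$, and $\sigma$ is empty. So (iii)
  is Theorem~\ref{thm:empty}.

  Next, $W$ is the divisor $s=0$ in the normal toric variety
  \[
    W'=\Spec k[\,s^jw^m : m\in X,\ j\ge\varphi(m)\,].
  \]
  It is reduced and its complement is the torus, so it is the whole
  toric boundary. A normal toric variety is Cohen--Macaulay, and its
  dualizing sheaf is isomorphic to the ideal of the boundary
  \cite[8.2.3, 9.2.9]{CLS11}. Here this ideal is $(s)$. Therefore $W'$,
  $W$ and $V\times W$ are Gorenstein. Since every $f_\sigma$ is nonzero,
  $\dv F$ is a Cartier divisor, and (i) follows.

  Finally, by (iii) each divisor $V\times D_\sigma+\dv f_\sigma$ is
  reduced. So the generic points of $\dv F$ lie outside the conductor,
  and at these points $V\times W$ is regular and $\dv F$ is reduced.
  This gives (iv). It also shows that $\dv F$ is reduced everywhere,
  because a Cartier divisor on a Cohen--Macaulay scheme has no embedded
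  components.
\end{proof}


\end{document}
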